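# The information acquisition rate of noisy search is undecidable and has no finite-letter formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker looks for a target among $M$ locations by choosing noisy inspections one at a time. Naghshvar and Javidi introduced the maximum information acquisition rate of such a problem, bounded it, and left its characterization open. We show that no characterization of the customary kind exists, even for Bernoulli noise and inspection regions defined by a bounded number of linear maps over $\mathbb F_2$. With six maps, no algorithm decides whether the maximum rate reaches a given threshold. For one explicit instance with ten maps, the maximum rate, as a function of the noise levels, is not given by any formula involving finitely many random variables on finite alphabets. Neither result rests on an unproved hypothesis.

Both results follow from a pair of bounds that relate the optimal number of samples to the ranks of polynomials in matrices. The lower bound holds for all sequential policies and uses the polynomial Freiman–Ruzsa theorem. The same conclusions hold for the distributed computation of a linear function of memoryless sources, with or without interaction.

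## 1. Introduction

In active sequential hypothesis testing, which originates with Chernoff [4], a decision maker selects each experiment in the light of earlier outcomes and stops when he can name the true hypothesis. Naghshvar and Javidi [18] let the number of hypotheses $M$ grow and asked how large the ratio of $\log M$ to the expected number of samples can be. They called this ratio the information acquisition rate. For channel coding with feedback its maximum is the capacity, and Burnashev [3] expressed the whole reliability function in terms of the capacity and one divergence.

The bounds of [18] meet for noisy search when every region can be inspected and the noise does not depend on the region. The authors point out that otherwise the maximum rate is largely uncharacterized, already for noisy search. Formulas have since been found for searches in which the noise depends on the size of the region [5, 10]. It is natural to hope for a counterpart of Shannon's formula that covers every search problem with a memoryless description.

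This paper shows that there is none. Our target is a string of $n$ independent uniform letters from a vector space over $\mathbb F_2$. A coarse inspection asks any question about one of a few letterwise linear images of the target. A fine inspection is less noisy, but is confined to a single cell of a linear partition. The optimal policy must therefore identify the cell while spending as little as possible on coarse inspections. We prove that this task can encode an arbitrary system of polynomial equations in matrices, although the number of linear images stays fixed.

Section 2 states the problem and reviews related work. Section 3 associates a search problem with a system of matrix equations, and Section 4 bounds its optimal cost. Section 5 derives the two impossibility theorems. Section 6 applies them to two source coding problems. Sections 7 and 8 discuss their scope. The longer proofs are in the Appendix.

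*Notation.* Logarithms are in base 2. The symbols $H$ and $I$ denote entropy and mutual information, and $h$ is the binary entropy function. Dimensions, ranks ($\operatorname{rk}$) and linearity refer to $\mathbb F_2$. A linear map on a space $V$ acts on $V^n$ letter by letter and keeps its name.

## 2. Problem setup and summary of the results

### 2.1. Problem formulation

**Problem (S)** (Noisy search with linear views). An *instance* consists of a finite-dimensional space $V$, a linear *cell map* $L_0$ on $V$, linear *views* $L_1,\dots,L_K$ on $V$, and noise levels $0<p_0<p_k<1/2$, $1\le k\le K$.

For each $n$, the target $\theta$ is uniform on $V^n$, so that $M=|V|^n$. A *cell* is a level set of $L_0$ in $V^n$. There are two kinds of sensing actions.

- A *coarse inspection* selects $k\ge1$ and a set $S\subseteq L_k(V)^n$, and asks whether $L_k\theta\in S$. The answer is flipped with probability $p_k$.
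- A *fine inspection* selects a cell and a subset $S$ of that cell, and asks whether $\theta\in S$. The answer is flipped with probability $p_0$.

The flips are independent. A policy chooses actions sequentially, possibly at random, stops at a time $\tau$ and declares an estimate of $\theta$. Its error probability is $\mathrm{Pe}$. Let
$$
\ell^*:=\inf\ \liminf_{n\to\infty}\frac{\mathbb E[\tau]}{n},\qquad I^*:=\frac{\dim V}{\ell^*},
$$
where the infimum is over sequences of policies with $\mathrm{Pe}\to0$. The number $I^*$ is the *maximum information acquisition rate*.

This is an active hypothesis testing problem in the sense of [18]. Any two hypotheses can be distinguished, and the log-likelihood ratios are bounded uniformly in $M$. We write
$$
C_k:=1-h(p_k),\qquad \lambda_k:=\frac1{C_k}-\frac1{C_0}.
$$
Thus $\lambda_k>0$ is the extra time needed to learn one bit through view $k$ instead of through fine inspections.

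**Definition 1.** A subset of $\mathbb R^d$, or a real function on such a subset, *has a finite-letter formula* if it is first-order definable, with real constants, in the structure $(\mathbb R,+,\cdot,<,\exp)$.

The definition is deliberately generous. It admits every expression built from entropies, mutual informations and divergences of finitely many random variables on fixed finite alphabets. It also admits any finite nesting of suprema and infima over their distributions, subject to constraints of the same kind, as well as closures and convex hulls. In particular, it covers every single-letter formula with cardinality bounds, and every $b$-letter formula with $b$ fixed.

### 2.2. Overview of the results and summary of the related works

We prove the following.

- Theorems 1 and 2 bound $\ell^*$ from both sides by the infimum of a weighted sum of normalized ranks of polynomials in matrices.
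- Theorem 3 shows that comparing $I^*$ with a threshold is undecidable for instances with six views.
- Theorem 4 gives one instance with ten views for which $I^*$ has no finite-letter formula.
- Corollaries 1 and 2 give the corresponding statements for distributed computation with six or ten encoders, and undecidability for linear computation broadcast with five receivers.

Whether memoryless multiterminal problems always have single-letter solutions is an old question; see Körner [12]. The standard difficult example is the distributed computation of a function, introduced by Körner and Marton [13]. For two interacting parties, the optimal rate can be approximated by an algorithm [2]. Linear computation broadcast has been solved for two receivers [20] and for three [23].

Earlier impossibility results are of two types. Those of [1, 6] concern channels with memory. The others concern systems of unbounded size. Li [15] proved that exact solvability of network coding problems is undecidable. Kühne and Yashfe [14] proved the undecidability of almost multilinear representability of matroids, and Yashfe [24] that of membership in the closure of the entropic cone. These are the closest precedents for Theorem 3, and our use of Kharlampovich's group is taken from [14]. In these works the number of nodes or random variables grows with the instance. Here the number of views is fixed, there is a single decision maker, and arbitrary noisy interaction is allowed.

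Matúš [17] showed that the closure of the entropic cone is not polyhedral, and Gómez, Mejía and Montoya [7] studied whether it is semialgebraic. Li [16] obtained single-letter descriptions of general networks in a language with unrestricted alphabets, which Definition 1 excludes. We know of no earlier proof that a fixed memoryless problem has no formula in the sense of Definition 1.

Two further tools are borrowed. Lemma 2 is a dependence balance argument in the manner of Hekstra and Willems [9]. The first half of the proof of Lemma 3 is the usual route from additive combinatorics to linearity testing, as in Samorodnitsky [19]. It is the polynomial bound of Gowers, Green, Manners and Tao [8] that makes this route effective on the scale of rates.

## 3. Matrix equations and the associated search problem

A *system* $\mathcal P$ consists of polynomials $f_1,\dots,f_q$ and $g_1,\dots,g_r$ over $\mathbb F_2$ in noncommuting variables $z_1,\dots,z_d$. We allow $r=0$. For a tuple $\mathbf A=(A_1,\dots,A_d)$ of $\nu\times\nu$ matrices over $\mathbb F_2$, put
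$$
e(\mathbf A):=\frac1\nu\sum_{l=1}^q\operatorname{rk}f_l(\mathbf A),\qquad
\rho_i(\mathbf A):=\frac1\nu\operatorname{rk}g_i(\mathbf A).
$$
For $\beta>0$ and $\epsilon\in[0,\infty)^r$, let
$$
\Lambda(\beta,\epsilon):=\inf_{\nu,\mathbf A}\Big\{\beta\, e(\mathbf A)+\sum_{i=1}^r\epsilon_i\rho_i(\mathbf A)\Big\}.
$$
We now construct an instance of Problem (S) from $\mathcal P$.

**Slots.** Write each polynomial as a constant plus a sum of nonconstant monomials. Give each polynomial one *root slot*. Give each occurrence of a variable in a monomial its own slot, *labeled* by that variable. Let $\mathcal S$ be the set of all slots and $m:=|\mathcal S|$.

Choose $s$ so that the field $\mathbb K=\mathbb F_{2^s}$ contains elements $\omega_a$, $a\in\mathcal S$, with pairwise distinct minimal polynomials over $\mathbb F_2$. Any $s$ with $2^s\ge ms$ will do. Let $X:=\mathbb K^{\mathcal S}$, and let $D$ be the map on $X$ that multiplies coordinate $a$ by $\omega_a$. We write $x=(u,v,u',v')$ for a point of $X^4$.

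**Links and outputs.** Consider a polynomial with root slot $o$ and constant term $c$. Let a monomial $z_{i_k}\cdots z_{i_1}$ of it occupy the slots $a_k,\dots,a_1$. The *links* of this monomial are the linear maps
$$
u_{a_1}+u_o,\quad u_{a_2}+v_{a_1},\quad\dots,\quad u_{a_k}+v_{a_{k-1}}.
$$
The links of the polynomial are those of all its monomials. Its *output* is $c\,u_o$ plus the sum of $v_{a_k}$ over its monomials.

**Pairs.** Define $J:=5+r$ pairs $(G_j,F_j)$ of linear maps on $X^4$ as follows. In the fifth row, $a,b$ run over all pairs of slots with the same label.

| $j$ | $G_jx$ | $F_jx$ |
|---|---|---|
| 1 | $u$ | $v$ |
| 2 | $u'$ | $v'$ |
| 3 | $u+u'$ | $v+v'$ |
| 4 | $u+Du'$ | $v+Dv'$ |
| 5 | links of $f_1,\dots,f_q$, and all $u'_a+u'_b$ | outputs of $f_1,\dots,f_q$, and all $v'_a+v'_b$ |
| $5+i$ | links of $g_i$ | output of $g_i$ |

**The instance.** Let $W_j$ be the codomain of $F_j$, let $W:=\prod_jW_j$, and let $V:=X^4\times W$. Write $\theta=(x,t)$ with $t=(t_1,\dots,t_J)$. The cell map is $\theta\mapsto t$. There are $6+2r$ views:

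- the *base view* $x$;
- the *masked views* $(G_jx,\ t_j+F_jx)$, for $1\le j\le J$;
- the *auxiliary views* $t_{5+i}$, for $1\le i\le r$.

Fix $0<p_0<p<1/2$. The base and masked views have noise level $p$, and we call their common weight $\lambda$. Auxiliary view $i$ has the unique noise level in $[p,1/2)$ whose weight is $\lambda(1+\epsilon_i)$. Put $\gamma_0:=\dim W+2ms$, and define the *excess cost* $\Gamma$ by
$$
\ell^*=\frac{\dim V}{C_0}+\lambda(\gamma_0+\Gamma). \tag{1}
$$

The construction can be understood as follows. To learn $t_j$ from masked view $j$, the decision maker must first learn enough about $x$ that $G_jx$ determines $F_jx$. He wants to learn as little about $x$ as possible. Pairs 1–3 then force him to learn $v+Qu$ and $v'+Qu'$ for some linear map $Q$ on $X^n$. Pair 4 forces $Q$ to be block diagonal, and pair 5 forces its blocks to solve the equations $f_l=0$.

To make this precise, let $N:=\dim X^n=msn$. For any linear map $Q$ on $X^n$, not necessarily letterwise, let
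$$
\mathcal L_Q:=\{(u,Qu,u',Qu'):u,u'\in X^n\},\qquad
\operatorname{def}_j(Q):=\dim F_j(\mathcal L_Q\cap\ker G_j).
$$
We call $Q$ *block diagonal* if it acts on each slot $a$ separately, by a linear map $Q_a$ on $\mathbb K^n$. In that case, $f[Q]$ denotes the result of substituting $Q_a$ for the occurrence of a variable at slot $a$ of $f$.

**Lemma 1.**

(a) *For every $Q$, $\operatorname{def}_j(Q)=0$ for $j\le3$, and $\operatorname{def}_4(Q)=\operatorname{rk}(QD+DQ)$.*

(b) *For all $Q,Q'$ and $j$, $|\operatorname{def}_j(Q)-\operatorname{def}_j(Q')|\le2\operatorname{rk}(Q-Q')$.*

(c) *Let $Q$ be block diagonal. Then $\operatorname{def}_{5+i}(Q)=\operatorname{rk}g_i[Q]$. Moreover, $\operatorname{def}_5(Q)$ is at least $\operatorname{rk}f_l[Q]$ for each $l$, and at least $\operatorname{rk}(Q_a-Q_b)$ whenever $a$ and $b$ have the same label. If blocks with the same label are equal, then $\operatorname{def}_5(Q)=\sum_l\operatorname{rk}f_l[Q]$.*

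*Proof.* Part (a) follows by substitution. For (b), the space $\mathcal L_Q\cap\mathcal L_{Q'}$ has codimension at most $2\operatorname{rk}(Q-Q')$ in both $\mathcal L_Q$ and $\mathcal L_{Q'}$.

For (c), consider the points of $\mathcal L_Q$ at which the links of a polynomial $f$ vanish. There $u_o$ is free, it determines $u$ on the other slots of $f$, and the output equals $f[Q]u_o$. Distinct polynomials occupy disjoint slots. The conditions $u'_a=u'_b$ leave one free vector for each label, and then $v'_a+v'_b=(Q_a-Q_b)u'_a$. All these free vectors can be chosen independently. ∎

## 4. Performance bounds

### 4.1. Lower bound for $\ell^*$

**Theorem 1.** *For every system $\mathcal P$ there is a constant $\kappa\ge1$ such that, whenever $\sum_i\epsilon_i\le1/\kappa$,*
$$
\Gamma\ \ge\ s\,\Lambda(1/\kappa,\epsilon).
$$

The proof is given in the Appendix and rests on three lemmas. The first one removes the interaction.

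A *record* is a sequence $Y=(Y_0,Y_1,\dots)$ in which $Y_0$ is independent of $\theta$. Each later entry is attributed to an index $k\in\{0,\dots,K\}$ determined by the preceding entries. Given those entries, an entry attributed to $k\ge1$ depends on $\theta$ only through $L_k\theta$. Entries attributed to $0$ are unrestricted.

The chain rule writes $I(\theta;Y)$ as a sum over entries. Let $c_k$ be the contribution of the entries attributed to $k$, and let $c_{(i)}$ be the contribution of auxiliary view $i$. For any random variable $Y$, put
$$
h_j:=H(F_jx\mid G_jx,Y).
$$

**Lemma 2.** *Let $Y$ be a record and $\zeta:=c_0+H(t\mid Y)$. Then*
$$
\sum_{k\ge1}c_k\ge n\dim W+I(x;Y)-\zeta,\qquad h_j\le\zeta\quad(j\le5),\qquad h_{5+i}\le c_{(i)}+\zeta .
$$

The second lemma shows that nonlinear strategies can be replaced by linear ones. It uses the following published results.

**Fact 1.** The *additive energy* of a finite set $A\subseteq\mathbb F_2^d$ is the number of solutions of $a_1+a_2=a_3+a_4$ in $A$.

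(i) (Balog–Szemerédi–Gowers; see [21], Section 2.5.) There is an absolute constant $c$ with the following property. If the energy of $A$ is at least $|A|^3/B$, with $B\ge1$, then some $A'\subseteq A$ has $|A'|\ge(2B)^{-c}|A|$ and $|A'+A'|\le(2B)^c|A'|$.

(ii) (Gowers, Green, Manners and Tao [8].) If $|A+A|\le B|A|$, then $A$ is covered by at most $2B^{12}$ cosets of a subspace of size at most $|A|$.

**Lemma 3.** *There is an absolute constant $\kappa_0$ with the following property. Let $\mathcal C\subseteq(X^n)^4$ be nonempty and let $\eta_1,\dots,\eta_J$ be nonnegative integers. Suppose that, for each $j$, every value of $G_j$ occurs on $\mathcal C$ together with at most $2^{\eta_j}$ values of $F_j$. Then*
$$
\Delta:=2N-\log|\mathcal C|+\eta_1+\eta_2+\eta_3\ \ge0,
$$
*and there is a linear map $Q$ with $\operatorname{def}_j(Q)\le\eta_j+\kappa_0(\Delta+1)$ for all $j$.*

The third lemma converts this into an inequality for entropies.

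**Lemma 4.** *There is a constant $\kappa\ge1$, depending only on $\mathcal P$, such that the following holds whenever $\sum_i\epsilon_i\le1/\kappa$. If $x$ is uniform on $(X^n)^4$ and $Y$ is any random variable, then*
$$
I(x;Y)+\sum_{j\le5}h_j+\sum_i\epsilon_ih_{5+i}\ \ge\ 2N+sn\,\Lambda(1/\kappa,\epsilon)-O(\log n).
$$
*The implied constant depends only on $\mathcal P$.*

### 4.2. Upper bound for $\ell^*$

**Theorem 2.** *For every system $\mathcal P$ and every $\epsilon$,*
$$
\Gamma\ \le\ s\,\Lambda(1,\epsilon).
$$

The proof, given in the Appendix, analyzes a policy with two phases. The first phase learns a fixed list of linear functionals of the views, which together determine the cell. The second phase locates the target inside the cell.

**Remark 1.** This policy has two stages and a deterministic length. At an arbitrarily small cost in rate, its error probability is exponentially small in $n$. All our results therefore remain true if $I^*$ is defined with a positive error exponent, as in [18], or if policies are required to be nonsequential or to have two stages.

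## 5. Consequences of the bounds

### 5.1. Undecidability

**Fact 2** (Kharlampovich [11]). There is a finitely presented solvable group with an undecidable word problem.

**Theorem 3.** *Fix $0<p_0<p<1/2$. No algorithm can decide, given an integer $\gamma$ and an instance of Problem (S) with six views of noise level $p$, whether*
$$
I^*\ \ge\ \frac{\dim V}{\dim V/C_0+\lambda\gamma}.
$$

The proof takes $r=0$. By Theorems 1 and 2, $\Gamma=0$ exactly when the equations $f_l=0$ have approximate solutions in matrices, and this property is undecidable. Details are in the Appendix.

### 5.2. Nonexistence of a finite-letter formula

Let $\mathcal P_*$ be the system
$$
f_1=z_1z_2+z_2z_1,\qquad f_2=z_2+z_1z_3,\qquad g_1=z_1,\qquad g_2=1+z_4z_1+z_5z_2 .
$$
It has $m=16$ slots, and we can take $s=7$. Its instance has ten views. Let $\psi$ be the function on $[1/2,\infty)$ that is linear between consecutive multiples of $1/2$ and satisfies
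$$
\psi(k/2)=\frac{k}{k+1},\qquad k=1,2,\dots
$$

**Fact 3** (Wilkie [22]). Every subset of $\mathbb R$ that is definable in $(\mathbb R,+,\cdot,<,\exp)$, with real constants, is a finite union of points and intervals.

**Theorem 4.** *Fix $0<p_0<p<1/2$ and consider the instance of $\mathcal P_*$. For every $y\ge1/2$ and all sufficiently small $\varepsilon>0$, the excess cost at $\epsilon=(\varepsilon,\varepsilon y)$ is exactly*
$$
\Gamma=s\,\varepsilon\,\psi(y). \tag{2}
$$
*Consequently $I^*$, as a function of the noise levels of the two auxiliary views, has no finite-letter formula on $[p,p+\delta)^2$ for any $\delta\in(0,1/2-p)$.*

The proof is given in the Appendix. The reason for the conclusion is that $\psi$ has infinitely many corners. Each of its linear pieces corresponds to a code of a different block length.

## 6. Examples

Two classical source coding problems are contained in the proofs.

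### 6.1. Distributed computation of a linear function

Let $\theta$ be uniform on $V^n$. Encoder $k$ observes $L_k\theta$, and a decoder must recover $L_0\theta$ with vanishing error probability. In the *one-shot* model, each encoder sends a single message, as in [13]. In the *interactive* model, the encoders write bits on a public board, in an order determined by the board and by shared randomness. In either model, let $\mathcal R$ be the closure of the set of achievable vectors of expected rates.

**Corollary 1.** *In both models:*

(a) *With six encoders, it is undecidable whether the minimum sum rate is at most a given integer.*

(b) *For the ten encoders given by $\mathcal P_*$, the region $\mathcal R\subseteq\mathbb R^{10}$ has no finite-letter formula.*

*Proof.* Give weight $1+\epsilon_i$ to the encoder of auxiliary view $i$ and weight $1$ to the others. Write the minimum weighted sum over $\mathcal R$ as $\gamma_0+\Gamma'$.

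The shared randomness and the board form a record with $c_0=0$. Encoder $k$ writes at least $c_k$ bits on average, and $H(t\mid Y)=o(n)$ by Fano's inequality. Lemmas 2 and 4 then give $\Gamma'\ge s\Lambda(1/\kappa,\epsilon)$ when $\sum_i\epsilon_i\le1/\kappa$. The functionals in the proof of Theorem 2 form a one-shot code, so $\Gamma'\le s\Lambda(1,\epsilon)$.

The proofs of Theorems 3 and 4 use only these two bounds. Finally, a finite-letter formula for $\mathcal R$ would give one for $\Gamma'$ as a function of $\epsilon$. ∎

### 6.2. Linear computation broadcast

A server knows a uniform $x$ and broadcasts one message. Receiver $j$ knows $G_jx$ and must recover $F_jx$ with vanishing error probability. This is index coding with linear side information and linear demands [20, 23]. Codes may be nonlinear.

**Corollary 2.** *With five receivers, it is undecidable whether the optimal broadcast rate is at most a given integer.*

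*Proof.* Use the five pairs of a system with $r=0$, and omit $\epsilon$ from the notation. Fano's inequality and Lemma 4 show that the rate is at least $2ms+s\Lambda(1/\kappa)$. Broadcasting the vectors $\Sigma x$ and $P_5F_5x$ from the proof of Theorem 2 shows that it is at most $2ms+s\Lambda(1)$. The proof of Theorem 3 now applies. ∎

## 7. Discussions

### 7.1. The assumptions on the actions

Our instances differ in two ways from the search problem solved in [18]: large regions cannot be chosen freely, and small regions are inspected with less noise. Both features are needed. If all regions could be inspected at a noise level $p$ with $p_0<p$, one could locate the cell directly and then search inside it. If all noise levels in our instances were equal to $p_0$, the policy of Theorem 2 would achieve the capacity $C_0$. Theorems 3 and 4 hold for every pair $p_0<p$, however close.

### 7.2. What the theorems do not say

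Theorem 3 concerns exact comparison with a threshold. It does not exclude an algorithm that approximates $I^*$ to any prescribed accuracy. Its instances have a fixed number of views but unbounded dimension.

Theorem 4 concerns a single instance and allows auxiliary alphabets of any finite size. It does not exclude formulas with infinite alphabets, or limits over block lengths.

## 8. Conclusions and future work

We have shown that the maximum information acquisition rate of noisy search cannot be characterized in the way that channel capacity is. The obstruction appears with Bernoulli noise, linear structure and a bounded number of views. General bounds of the kind given in [18] can therefore be completed to finite-letter formulas only for restricted classes of problems.

We do not know the smallest number of views for which either theorem holds. In particular, the two-encoder problem of Körner and Marton is not settled here. It is also open whether $I^*$ can be approximated by an algorithm. By Theorems 1 and 2, such an algorithm would approximate $\Lambda(1)$, for every system with $r=0$, up to an arbitrarily small additive error and a factor $\kappa$ depending on the system.

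## Appendix: Proof of Theorems 1–4

We use the following bound twice. A nonnegative integer random variable with mean $\mu$ has entropy at most $\log(\mathrm e(\mu+1))$.

### A.1. Proof of Lemma 2

We have
$$
\sum_{k\ge0}c_k=I(\theta;Y)=I(x;Y)+I(t;Y\mid x),
$$
and $I(t;Y\mid x)\ge n\dim W-H(t\mid Y)$. This gives the first assertion.

Fix $j$, and consider the random variables
$$
A:=(G_jx,\ t_j+F_jx),\qquad B:=\big(x,(t_{j'})_{j'\ne j}\big),\qquad G:=G_jx.
$$
The pair $(A,B)$ determines $\theta$, and $G$ is a function of each of $A$ and $B$. Since $t_j$ is uniform and independent of $B$, we have $I(A;B\mid G)=0$. Therefore
$$
I(A;B\mid G,Y)=I(\theta;Y)+I(G;Y)-I(A;Y)-I(B;Y). \tag{3}
$$

Expand the right side of (3) by the chain rule. For a given entry and a given past, let $\delta(\cdot)$ denote the conditional mutual information with that entry. The entry contributes $\delta(\theta)+\delta(G)-\delta(A)-\delta(B)$. We always have $0\le\delta(G)\le\min\{\delta(A),\delta(B)\}$.

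If the entry comes from masked view $j$, then $\delta(A)=\delta(\theta)$, and its contribution is at most $0$. Every other view, except an auxiliary view equal to $t_j$, is a function of $B$. For such a view $\delta(B)=\delta(\theta)$, and the contribution is again at most $0$. Each remaining entry contributes at most $\delta(\theta)$.

Hence (3) is at most $c_0$ if $j\le5$, and at most $c_0+c_{(i)}$ if $j=5+i$. Since $F_jx$ is a function of $B$, and also of $(A,t_j)$,
$$
h_j= I(F_jx;A\mid G,Y)+H(F_jx\mid A,Y)\le I(A;B\mid G,Y)+H(t\mid Y).
$$
This gives the other two assertions. ∎

### A.2. Proof of Lemma 3

All implied constants in this proof are absolute.

*Step 1: exact dependences.* For $j=1,2,3$, number the values of $F_j$ that occur with each value of $G_j$. Keep the points of $\mathcal C$ that have the most frequent triple of numbers. At least $2^{2N-\Delta}$ points remain. On them,
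$$
v=\phi(u),\qquad v'=\phi'(u'),\qquad v+v'=\chi(u+u')
$$
for some functions $\phi,\phi',\chi$ on $X^n$. These points correspond one to one to a set $E$ of pairs $(u,u')$. Hence $\Delta\ge0$, and $E$ has density at least $\delta:=2^{-\Delta}$ in $(X^n)^2$.

*Step 2: an affine piece of $\phi$.* Let $U$ be the set of those $u$ that are the first coordinate of at least $\delta2^{N-1}$ pairs of $E$. At least $\delta2^{2N-1}$ pairs of $E$ have $u\in U$, so $|U|\ge\delta2^{N-1}$.

Let $A$ be the graph of $\phi$ over $U$, and let $B$ be the graph of $\phi'$. At least $\delta2^{2N-1}$ pairs in $A\times B$ have their sum in the graph of $\chi$, which has $2^N$ points. By the Cauchy–Schwarz inequality, the equation $a_1+b_1=a_2+b_2$ has at least $\delta^22^{3N}/4$ solutions with $a_1,a_2\in A$ and $b_1,b_2\in B$.

By the same inequality, the square of this number of solutions is at most the product of the energies of $A$ and $B$. The energy of $B$ is at most $2^{3N}$. So the energy of $A$ is at least $\delta^4|A|^3/16$.

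By Fact 1, there is a subspace $\mathcal H$ with $|\mathcal H|\le2^N$, one coset of which contains $2^{N-O(\Delta+1)}$ points of $A$. These points have distinct first coordinates. The projection of $\mathcal H$ to the first coordinate therefore has dimension $N-O(\Delta+1)$, and its kernel has dimension $O(\Delta+1)$.

Choose a linear map $Q$ on $X^n$ such that $(u,Qu)\in\mathcal H$ for all $u$ in this projection. Then $v+Qu$ takes $2^{O(\Delta+1)}$ values on the coset. Hence there are a vector $a$ and a set $U'\subseteq U$ with
$$
|U'|\ge2^{N-O(\Delta+1)},\qquad \phi(u)=Qu+a\quad(u\in U').
$$

*Step 3: the same map works for $\phi'$.* Let $E'$ consist of the pairs of $E$ with $u\in U'$. By the definition of $U$, its density $\delta'$ is at least $2^{-O(\Delta+1)}$. On $E'$,
$$
\phi'(u')+Qu'=\chi(u+u')+Q(u+u')+a.
$$
The left side is a function of $u'$, and the right side is a function of $u+u'$. Let $\alpha_b$ and $\alpha'_b$ be the densities in $X^n$ of the sets on which these two functions equal $b$. Let $\delta_b$ be the density of the pairs of $E'$ at which both equal $b$.

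The map $(u,u')\mapsto(u',u+u')$ is a bijection, so $\delta_b\le\alpha_b\alpha'_b$. Thus
$$
\delta'=\sum_b\delta_b\le\max_b\sqrt{\delta_b}\,\sum_b\sqrt{\alpha_b\alpha'_b}\le\max_b\sqrt{\delta_b}.
$$
For a maximizing $b$, the set $\mathcal C$ therefore contains at least a fraction $\delta'^2$ of the affine space $\mathcal L:=\mathcal L_Q+(0,a,0,b)$.

*Step 4: the defects.* The image of $\mathcal L$ under $(G_j,F_j)$ has $2^{\operatorname{def}_j(Q)}|G_j\mathcal L|$ points, and all fibers have the same size. So the image of $\mathcal C\cap\mathcal L$ contains at least a fraction $\delta'^2$ of these points. By hypothesis it contains at most $2^{\eta_j}|G_j\mathcal L|$ points. It follows that
$$
\operatorname{def}_j(Q)\le\eta_j+2\log(1/\delta').\qquad∎
$$

### A.3. Proof of Lemma 4

All implied constants in this proof depend only on $\mathcal P$.

*Step 1: sets.* Let $\mathcal C$, $\eta_j$ and $Q$ be as in Lemma 3, and put $\Delta':=\Delta+\eta_4+\eta_5+1$. By Lemma 1(a), $\operatorname{rk}(QD+DQ)=O(\Delta')$.

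The $\omega_a$ have distinct minimal polynomials. By the Chinese remainder theorem, the projection $\Pi_a$ onto slot $a$ is therefore a polynomial in $D$, which does not depend on $n$. Since
$$
QD^k+D^kQ=\sum_{i<k}D^i(QD+DQ)D^{k-1-i},
$$
we get $\operatorname{rk}(Q\Pi_a+\Pi_aQ)=O(\Delta')$.

The map $Q':=\sum_a\Pi_aQ\Pi_a$ is block diagonal, and $Q-Q'=\sum_a(Q\Pi_a+\Pi_aQ)\Pi_a$ has rank $O(\Delta')$. Lemma 1(b) gives
$$
\operatorname{def}_5(Q')=O(\Delta'),\qquad \operatorname{def}_{5+i}(Q')\le\eta_{5+i}+O(\Delta').
$$

The blocks of $Q'$ are $sn\times sn$ matrices over $\mathbb F_2$. Let $A_i$ be the block at one slot labeled $z_i$, or zero if there is no such slot. By Lemma 1(c), every block labeled $z_i$ differs from $A_i$ by a matrix of rank $O(\Delta')$. Replacing one factor of one monomial changes the rank of a polynomial by at most the rank of the difference. Using Lemma 1(c) again, we find a constant $\kappa\ge1$ such that
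$$
sn\,e(\mathbf A)\le\tfrac\kappa2\Delta',\qquad sn\,\rho_i(\mathbf A)\le\eta_{5+i}+\tfrac\kappa2\Delta'.
$$
If $\sum_i\epsilon_i\le1/\kappa$, it follows that
$$
sn\,\Lambda(1/\kappa,\epsilon)\le\Delta'+\sum_i\epsilon_i\eta_{5+i}
=2N-\log|\mathcal C|+\sum_{j\le5}\eta_j+\sum_i\epsilon_i\eta_{5+i}+1. \tag{4}
$$

*Step 2: random variables.* Define the random integers
$$
\eta_j:=\big\lceil-\log P(F_jx\mid G_jx,Y)\big\rceil ,
$$
and let $\eta=(\eta_1,\dots,\eta_J)$. Then $\mathbb E[\eta_j]\le h_j+1=O(n)$, so $H(\eta)=O(\log n)$.

Let $\mathcal C$ be the support of the conditional law of $x$ given $(Y,\eta)$. Every value of $F_j$ that occurs on $\mathcal C$ has probability at least $2^{-\eta_j}$, given $Y$ and the accompanying value of $G_j$. So $\mathcal C$ satisfies the hypothesis of Lemma 3, and (4) holds almost surely. Moreover,
$$
\mathbb E\log|\mathcal C|\ge H(x\mid Y,\eta)\ge4N-I(x;Y)-O(\log n).
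$$
Taking expectations in (4) proves the lemma. ∎

### A.4. Proof of Theorem 1

Consider policies with $\mathrm{Pe}\to0$ and $\mathbb E[\tau]=O(n)$, along any sequence of values of $n$. Append to each policy a fine inspection of the declared point, which increases $\tau$ by one. Let $\sigma$ be the first time at which a fine inspection selects the true cell, with $\sigma=\infty$ if there is none. Then $P(\sigma=\infty)\le\mathrm{Pe}$.

Define a record as follows.

- The entry $Y_0$ is the random seed of the policy.
- For $l<\sigma$ and $l\le\tau$, the entry $Y_l$ is the $l$th observation.
- If $\sigma<\infty$, the entry $Y_\sigma$ is a special symbol.
- All later entries are blank.

Coarse inspections are attributed to their views, and all other entries to $0$.

A fine inspection of a wrong cell returns noise that is independent of $\theta$. An entry attributed to $0$ therefore carries no more information than the indicator of $\{\sigma=l\}$. Hence
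$$
c_0\le\sum_l H\big(\mathbf 1_{\{\sigma=l\}}\mid Y_0,\dots,Y_{l-1}\big)\le H(\sigma)=O(\log n).
$$
The last step holds because $\sigma\mathbf 1_{\{\sigma<\infty\}}$ determines $\sigma$ and is at most $\tau$. When $\sigma<\infty$, the record determines $t$. So $H(t\mid Y)\le\mathrm{Pe}\cdot n\dim W$, and the quantity $\zeta$ of Lemma 2 is $o(n)$.

Let $\tau_k$ be the number of coarse inspections of view $k$ before time $\sigma$. Let $\tau_0$ be the number of inspections from time $\sigma$ onward. Then $\tau\ge\sum_{k\ge0}\tau_k$.

An inspection of view $k$ carries at most $C_k$ bits, so $c_k\le C_k\mathbb E[\tau_k]$ for $k\ge1$. Every inspection carries at most $C_0$ bits. Applied to the observations from time $\sigma$ onward, conditionally on $Y$, this and Fano's inequality give
$$
C_0\,\mathbb E[\tau_0]\ge H(\theta\mid Y)-o(n)=n\dim V-\sum_{k\ge1}c_k-o(n).
$$
Adding these bounds and then applying Lemma 2, we obtain
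$$
\begin{aligned}
\mathbb E[\tau]&\ge\frac{n\dim V}{C_0}+\lambda\Big(\sum_{k\ge1}c_k+\sum_i\epsilon_ic_{(i)}\Big)-o(n)\\
&\ge\frac{n\dim V}{C_0}+\lambda\Big(n\dim W+I(x;Y)+\sum_i\epsilon_ih_{5+i}\Big)-o(n).
\end{aligned}
$$
Lemma 2 also gives $h_j=o(n)$ for $j\le5$. By Lemma 4, the last bracket is at least $n\gamma_0+sn\Lambda(1/\kappa,\epsilon)-o(n)$. Comparison with (1) completes the proof. ∎

### A.5. Proof of Theorem 2

Fix a tuple $\mathbf A$ of $\nu\times\nu$ matrices. For each $n$, enlarge each $A_i$ to an $n\times n$ matrix by taking the direct sum of $\lfloor n/\nu\rfloor$ copies and a zero block. Let this matrix act $\mathbb K$-linearly on $\mathbb K^n$.

Let $Q$ be block diagonal, with this map at every slot labeled $z_i$ and with zero at the root slots. Then $Q$ commutes with $D$. Writing $d_j:=\operatorname{def}_j(Q)$, Lemma 1 gives
$$
d_j=0\ \ (j\le4),\qquad d_5\le sn\,e(\mathbf A)+O(1),\qquad d_{5+i}\le sn\,\rho_i(\mathbf A)+O(1).
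$$

*The functionals.* Let $\Sigma x:=(v+Qu,\ v'+Qu')$, so that $\ker\Sigma=\mathcal L_Q$. Let $\Omega_j:=F_j(\mathcal L_Q\cap\ker G_j)$, a subspace of $W_j^n$ of dimension $d_j$. Modulo $\Omega_j$, the map $F_j$ vanishes on $\ker\Sigma\cap\ker G_j$. Hence there are linear maps $\Phi_j,\Psi_j$ with
$$
F_jx\equiv\Phi_jG_jx+\Psi_j\Sigma x\pmod{\Omega_j}.
$$
Let $P_j:W_j^n\to\mathbb F_2^{d_j}$ be linear and injective on $\Omega_j$. The decision maker learns the following bits.

1. From the base view, $\Sigma x$. This is $2N$ bits.
2. From masked view $j$, the class of $(t_j+F_jx)+\Phi_jG_jx$ modulo $\Omega_j$. This is $n\dim W_j-d_j$ bits. Together with $\Sigma x$, it determines $t_j$ modulo $\Omega_j$.
3. From masked view 5, $P_5(t_5+F_5x)$, and from the base view, $P_5F_5x$. These $2d_5$ bits determine $P_5t_5$.
4. From auxiliary view $i$, $P_{5+i}t_{5+i}$. This is $d_{5+i}$ bits.

These bits determine $t$. There are $n\gamma_0+d_5$ of them, and $d_{5+i}$ come from auxiliary view $i$. Discard functionals until the rest are linearly independent, keeping the same span. Let $b_k$ be the number that remain for view $k$.

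*The policy.* Fix $\xi>0$. For each $k$, encode these $b_k$ bits with a block code of length $\lceil(b_k+\xi n)/C_k\rceil$ for the binary symmetric channel with crossover probability $p_k$. Each code symbol is a function of $L_k\theta$, so it can be requested by a coarse inspection. By the channel coding theorem, the codes can be chosen so that all the bits are decoded correctly except with exponentially small probability.

The decoded bits confine $\theta$ to a set of $2^{b_0}$ points inside one cell, where $b_0=n\dim V-\sum_{k\ge1}b_k$. A further block code, of length $\lceil(b_0+\xi n)/C_0\rceil$, identifies $\theta$ within this set by fine inspections. The total number of samples is
$$
\frac{n\dim V}{C_0}+\sum_{k\ge1}\lambda_kb_k+O(\xi n+1)
\le\frac{n\dim V}{C_0}+\lambda\Big(n\gamma_0+d_5+\sum_i\epsilon_id_{5+i}\Big)+O(\xi n+1).
$$
Let $n\to\infty$, then $\xi\to0$, and take the infimum over $\mathbf A$. ∎

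### A.6. Proof of Theorem 3

Let $\mathcal G$ be the group of Fact 2. Present it as a monoid, with a finite set of generators closed under inversion and finitely many relations $w_l=1$. Given a word $w$, form the system with $r=0$ whose polynomials are all the $w_l+1$ together with
$$
1+a_1(w+1)b_1+a_2(w+1)b_2+a_3(w+1)b_3, \tag{5}
$$
where the $a_i$ and $b_i$ are new variables. Its instance has six views. The instance and the integer $\gamma_0$ are computable from $w$. By (1), the inequality of the theorem with $\gamma=\gamma_0$ says that $\Gamma\le0$. It suffices to show that this holds if and only if $w\ne1$ in $\mathcal G$.

Suppose first that $w=1$. Then $w+1$ lies in the two-sided ideal generated by the $w_l+1$. By (5), the ideal generated by the whole system contains $1$. So there is an identity
$$
1=\sum_{i=1}^k\alpha_if_{l_i}\beta_i
$$
in the free algebra. Evaluating it at any tuple $\mathbf A$ and taking ranks gives $e(\mathbf A)\ge1/k$. By Theorem 1, $\Gamma\ge s/(\kappa k)>0$.

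Suppose next that $w\ne1$. A solvable group is amenable. Hence there are finite sets $B\subseteq\mathcal G$ for which $|zB\setminus B|/|B|$ is arbitrarily small for every generator $z$. On $\mathbb F_2^B$, let $z$ send the basis vector $\mathbf e_b$ to $\mathbf e_{zb}$ if $zb\in B$, and to zero otherwise.

Any fixed word then acts as left multiplication on all but $o(|B|)$ basis vectors. So each $w_l+1$ has rank $o(|B|)$. The image of $w+1$ contains $\mathbf e_b+\mathbf e_{wb}$ for all but $o(|B|)$ elements $b$.

The arcs $b\to wb$ form disjoint paths and cycles, and no cycle has length one, since $w\ne1$. The corresponding vectors have one linear relation for each cycle and no others. Thus $w+1$ has rank at least $(1/2-o(1))|B|$, which is eventually at least $|B|/3$.

The identity matrix is then a sum of three matrices of rank at most $\operatorname{rk}(w+1)$, and each of these has the form $a(w+1)b$. So (5) can be made to vanish. Therefore $\inf e(\mathbf A)=0$, and Theorem 2 gives $\Gamma\le0$. ∎

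### A.7. Proof of Theorem 4

**Claim 1.** *For the system $\mathcal P_*$, every tuple $\mathbf A$ and every integer $k\ge1$ satisfy*
$$
\rho_1(\mathbf A)+\frac k2\,\rho_2(\mathbf A)\ \ge\ \frac{k}{k+1}-\frac{k(k+2)}6\,e(\mathbf A).
$$

*Proof.* Let $e_l:=\operatorname{rk}f_l(\mathbf A)$, so that $e_1+e_2=\nu e$. Let $E_j:=\ker A_1\cap\operatorname{Im}A_1^j$. Then $\dim E_0=\nu(1-\rho_1)$. Also $\dim E_j=\operatorname{rk}A_1^j-\operatorname{rk}A_1^{j+1}$, so $\sum_{j=0}^k\dim E_j\le\nu$.

The matrix $g_2(\mathbf A)$ is the identity on $\ker A_1\cap\ker A_2$. This space therefore has dimension at most $\nu\rho_2$.

On $E_j$ we have $A_1A_2=f_1(\mathbf A)$. So $A_2$ maps a subspace of $E_j$ of codimension at most $e_1$ into $\ker A_1$. The matrix $A_2A_1^j+A_1^{j+1}A_3$ has rank at most $je_1+e_2$. So $A_2$ maps a subspace of $E_j$ of codimension at most $je_1+e_2$ into $\operatorname{Im}A_1^{j+1}$.

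On the intersection of these two subspaces, $A_2$ takes values in $E_{j+1}$ and has a kernel of dimension at most $\nu\rho_2$. Hence
$$
\dim E_{j+1}\ge\dim E_j-\nu\rho_2-(j+1)\nu e .
$$
By induction, $\dim E_j/\nu\ge1-\rho_1-j\rho_2-\binom{j+1}2e$. Summing over $0\le j\le k$ gives
$$
1\ge(k+1)(1-\rho_1)-\binom{k+1}2\rho_2-\binom{k+2}3e .
$$
Dividing by $k+1$ proves the claim. ∎

**Claim 2.** *For every $k\ge1$ there is a tuple with $e=0$, $\rho_1=\dfrac{k}{k+2}$ and $\rho_2=\dfrac{2}{(k+1)(k+2)}$.*

*Proof.* Take the basis $\mathbf e_{i,j}$, $1\le j\le i\le k+1$, so that $\nu=\binom{k+2}2$. Put
$$
A_1\mathbf e_{i,j}=\mathbf e_{i,j-1},\qquad A_2\mathbf e_{i,j}=\mathbf e_{i+1,j},\qquad A_3\mathbf e_{i,j}=\mathbf e_{i+1,j+1},
$$
where a vector with indices out of range is zero. Then $A_1A_2=A_2A_1$ and $A_2=A_1A_3$. Also $\operatorname{rk}A_1=\nu-(k+1)$.

The common kernel of $A_1$ and $A_2$ is spanned by $\mathbf e_{k+1,1}$. We can therefore choose $A_4,A_5$ so that $A_4A_1+A_5A_2$ is a projection with this kernel. Then $g_2(\mathbf A)$ has rank one. ∎

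Now let $k/2\le y\le(k+1)/2$. For the tuple of Claim 2, the affine function $y\mapsto\rho_1+y\rho_2$ equals $k/(k+1)$ at the left end point and $(k+1)/(k+2)$ at the right one. So it equals $\psi(y)$, and Theorem 2 gives $\Gamma\le s\varepsilon\psi(y)$.

A convex combination of Claim 1 for $k$ and for $k+1$ shows that every tuple satisfies
$$
\rho_1+y\rho_2\ge\psi(y)-\frac{(k+1)(k+3)}6\,e .
$$
Take $\varepsilon$ so small that $\varepsilon(1+y)\le1/\kappa$ and $\varepsilon(k+1)(k+3)/6\le1/\kappa$. Theorem 1 then gives $\Gamma\ge s\varepsilon\psi(y)$. This proves (2).

Suppose finally that $I^*$ had a finite-letter formula on $[p,p+\delta)^2$. The relation between $\epsilon_i$ and the noise level of auxiliary view $i$ is definable. By (1), $\Gamma$ would be a definable function of $\epsilon$ for $\epsilon$ near zero. Limits are first-order definable, so by (2) the function
$$
\psi(y)=\lim_{\varepsilon\downarrow0}\frac{\Gamma(\varepsilon,\varepsilon y)}{s\varepsilon}
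$$
would be definable. So would the set of points $y>1/2$ at which $\psi$ is not differentiable.

The slope of $\psi$ on $[k/2,(k+1)/2]$ is $2/((k+1)(k+2))$. This set is therefore $\{1,\tfrac32,2,\dots\}$, which is not a finite union of points and intervals. This contradicts Fact 3. ∎
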